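\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\D}{div}
\allowdisplaybreaks

\begin{document}

\title{\Large\textbf{\textsc{On the Blow-Up of Euler Flows with a Bounded Directional Derivative}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize A strong solution of the 3D Navier-Stokes equations cannot blow up while the derivative $\partial_3 u$ of the velocity in one fixed direction stays in $L^1_t(L^\infty_x)$. We show that there is no such criterion for the 3D incompressible Euler equations with a smooth force. We construct a smooth, compactly supported solution which starts from rest and blows up in finite time, although the force is $C^\infty$ in space and time up to the singular time and $\partial_3 u$ remains bounded, and even continuous with modulus $|\log r|^{-s}$ for every $s$. In the same class of solutions, we show that blow-up is prevented by an $L^1_t(L^\infty_x)$ bound on two directional derivatives, or by an $L^1_t$ bound on two components of the vorticity in the norm associated with that modulus (for $s>1$).}

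\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q31 (primary); 35B44, 76B03, 76E07 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize Euler Equations, Finite Time Blow-Up, Directional Continuation Criteria, Kelvin Waves.}

\section{Introduction}

This article is concerned with the breakdown of smooth solutions of the incompressible Euler equations
\begin{equation}\label{eq:Euler}
\begin{cases}
(\partial_t + u\cdot\nabla)u + \nabla p = f\\
\D(u)=0
\end{cases}
\end{equation}
in $\R^3$. The unknowns are the velocity $u(t,x)\in\R^3$ and the pressure $p(t,x)\in\R$, and $f$ is a smooth external force. According to the theorem of Beale, Kato and Majda \cite{BKM}, a smooth solution breaks down at time $T$ if and only if its vorticity $\omega=\curl u$ satisfies
\begin{equation*}
\int_0^T\|\omega\|_{L^\infty}\dt=+\infty .
\end{equation*}

Solutions which do not depend on $x_3$ never blow up: the horizontal velocity solves the 2D Euler equations and $u_3$ is a passive scalar (see \cite{MB}). We ask whether this fact is robust. \emph{Does a bound on $\partial_3u$ prevent blow-up?} We will show that, for the system \eqref{eq:Euler} with a smooth force, it does not.

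\subsection{Background: Directional Criteria and Singularities}

For the Navier-Stokes equations, the answer is positive. Kukavica and Ziane \cite{KZ} proved that a solution is regular as long as
\begin{equation*}
\partial_3u\in L^a_t(L^r_x),\qquad \frac2a+\frac3r=2,
\end{equation*}
with $9/4\le r\le3$. The range was enlarged several times, reaching $3/2<r\le6$ in \cite{CFZ}, and H.~Chen, X.~Chen and T.~Zhang \cite{CCZ} have just obtained all $3/2<r\le+\infty$. The endpoint condition $\partial_3u\in L^1_t(L^\infty_x)$ is invariant under both scalings of the Euler equations, so it is the natural candidate for an inviscid criterion.

The known criteria for the Euler equations require more. Chae \cite{Chae} showed that blow-up is controlled by the $\dot B^0_{\infty,1}$ norm of the horizontal vorticity $\omega_h=(\omega_1,\omega_2)$, which amounts to controlling both $\partial_3u$ and $\nabla u_3$. Ayd{\i}n \cite{Aydin} showed that it is controlled by the $L^2_t(L^\infty_x)$ norm of two directional derivatives. As far as we know, the case of a single direction had not been decided.

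\medskip

On the other side, singular solutions are now known to exist. After the work of Elgindi \cite{Elgindi} on $C^{1,\alpha}$ velocities and that of Chen and Hou \cite{CH} in the presence of a boundary, C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} obtained blow-up with a H\"older force by superposing infinitely many layers of increasing frequency. Alp\"oge and Buckmaster \cite{AB1,AB2} reached forces that are smooth in space and time (see also \cite{ABC1} and the notes \cite{Lain}), and blow-up from smooth data without a force was obtained in \cite{OAI} (see also \cite{ABC2,Zheng}). We are not aware that any of these constructions gives a bound on the derivative in a fixed direction.

\subsection{Presentation of the Results}

For $s>0$, we call $X_s$ the space of bounded functions on $\R^3$ for which
\begin{equation*}
\|h\|_{X_s}:=\|h\|_{L^\infty}+\sup_{0<|x-y|\le1/2}|h(x)-h(y)|\,\big|\log|x-y|\big|^s<+\infty .
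\end{equation*}
When $s>1$, singular integral operators are locally bounded from $X_s$ to $L^\infty$.

\subsubsection{One Direction is Not Enough}

Our main result is the following.

\begin{thm}\label{t:main}
There exist $T>0$, a force $f\in C^\infty([0,T]\times\R^3)$ and a solution $(u,p)\in C^\infty([0,T[\,\times\R^3)$ of \eqref{eq:Euler} with $u(0)=0$, all supported in $\{|x|\le1\}$, such that
\begin{equation*}
\int_0^T|\omega(t,0)|\dt=+\infty\qquad\text{and}\qquad \partial_3u\in C^0([0,T];X_s)\ \text{ for every } s>0 .
\end{equation*}
In particular, $\partial_3u$ is bounded on $[0,T[\,\times\R^3$. The only singular point of $u$ is $(T,0)$.
\end{thm}

Thus the criterion fails for every time exponent, and the failure is not caused by the unboundedness of singular integrals on $L^\infty$.

\begin{rmk}
The force is used in an essential way, and we do not settle the case $f=0$. Theorem \ref{t:main} does exclude any proof of a one-direction criterion which, like that of \cite{BKM}, is unaffected by a smooth force. We also do not know whether $\partial_3u$ can stay H\"older continuous.
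\end{rmk}

The general architecture of the proof is that of \cite{CMZ,AB1,AB2,ABC1}. The solution is a sum of nested oscillating layers. Each one is seeded by the force at a negligible amplitude, is amplified by the previous ones, and is corrected to an order that tends to infinity. Near the origin, the layers are waves on a linear flow, as in \cite{CC}, and obey the equations of geometric optics \cite{LH,FV}.

What is new is the amplification mechanism. All our layers are almost vertical sheets carrying an almost vertical velocity. They share a direction of invariance, which the force tilts away from $e_3$ by a very small angle $\epsilon$. Given a sheet with velocity gradient $\Gamma$, one cycle of the construction runs as follows.
\begin{itemize}
\item We tilt the direction of invariance \emph{within the plane of the sheet}, so that this sheet does not contribute to $\partial_3u$. Since the whole flow rotates about the vertical, the Coriolis force acts as a gravity of size $\epsilon$ across the sheet and makes it unstable. This is the type of instability found by Leibovich and Stewartson \cite{LS} in columnar vortices.
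\item A new wave grows exponentially. It is not parallel to the tilt, and keeping $\partial_3u$ small forces us to stop it at an amplitude which would be useless by itself.
\item We remove the tilt very quickly. This gives vorticity to the new wave and restores a strong horizontal shear. The wave has been placed so as to lean against that shear, and it is amplified a second time as it swings through, by the Orr mechanism \cite{Orr}. There is no tilt at that moment, so this costs nothing in $\partial_3u$.
\end{itemize}
The shear finally turns the new wave into a sheet with gradient much larger than $\Gamma$.

\subsubsection{Two Directions are Enough}

The next statement shows how little has to be added to $\partial_3u$ in order to recover a criterion, in a class which contains the solution of Theorem \ref{t:main}.

\begin{thm}\label{t:crit}
Let $f\in C^\infty([0,T]\times\R^3)$ have compact support, and let $u\in C^0([0,T[\,;H^3)$ solve \eqref{eq:Euler}. Then $u$ remains bounded in $H^3$ on $[0,T[$ if one of the following holds:
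\begin{enumerate}[(i)]
\item $\partial_1u$ and $\partial_2u$ belong to $L^1([0,T];L^\infty)$;
\item $\omega_h$ belongs to $L^1([0,T];X_s)$ for some $s>1$.
\end{enumerate}
\end{thm}

By rotation invariance, any two independent directions may be used in (i). Together with Theorem \ref{t:main}, this shows that the number of directional derivatives needed to control \eqref{eq:Euler} is exactly two. Point (i) is elementary. It lowers the time exponent of \cite{Aydin} from $2$ to $1$, which is asked for in that paper. Concerning (ii), the proof in \cite{Chae} requires, to our knowledge, that the Besov norm of $\omega_h$ be square integrable in time. That result is quoted with exponent one in \cite{Aydin}, and in this form it would contain the case $f=0$ of (ii). We give a short direct proof which allows for a force.

\subsubsection{Outline of the paper}

In Section \ref{s:frame}, we reduce the dynamics of almost vertical waves to a planar system of ODEs with a control. Section \ref{s:cascade} is the core of the paper: we build a smooth control for which this system blows up. In Section \ref{s:PDE}, we localize the waves and prove Theorem \ref{t:main}. Theorem \ref{t:crit} is proved in Section \ref{s:crit}. A few auxiliary inequalities are gathered in an Appendix.

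\subsubsection{Notation}

\begin{itemize}
\item We write $a\lesssim b$ when $a\le Cb$, and $a\approx b$ when $a\lesssim b\lesssim a$. A dot denotes a time derivative.
\item For $x\in\R^2$, we set $x^\perp=\mathsf Jx=(-x_2,x_1)$. The matrix $a\otimes b$ is $x\mapsto(b\cdot x)a$.
\item We fix a smooth nondecreasing function $\eta$, equal to $0$ on $]-\infty,1/3]$ and to $1$ on $[2/3,+\infty[$.
\item A sequence $(h_n)$ of smooth functions is \emph{tame} if, for every $m\ge0$, there is a constant $C_m$ such that the derivatives of order $m$ of $h_n$ are bounded by $2^{C_mn^3}$ for all $n$.
\end{itemize}

\section{Kelvin Waves in a Tilting Frame}\label{s:frame}

\begin{defi}
Let $A(t)$ be a trace-free $3\times3$ matrix. A \emph{Kelvin wave} on $A$ is a pair of vectors $(\xi(t),b(t))$, with $\xi\neq0$, such that
\begin{equation}\label{eq:Kelvin}
\dot\xi=-A^T\xi,\qquad \dot b+Ab\in\R\xi,\qquad b\cdot\xi=0 .
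\end{equation}
\end{defi}

Differentiating the constraint shows that $\dot b+Ab=2|\xi|^{-2}(\xi\cdot Ab)\,\xi$. Once $\xi$ is given, this is a linear equation for $b$ in the plane orthogonal to $\xi$.

\subsection{Reduction to a Planar System}

The tilt is described by a control $z(t)\in\R^2$, to which we associate the effective gravity
\begin{equation*}
g:=\dot z+z^\perp .
\end{equation*}

\begin{lemma}\label{l:frame}
Let $z\in C^\infty([0,T];\R^2)$ satisfy $|z|\le1$. There is a smooth $Q:[0,T]\to SO(3)$ with the following property. For a trace-free $2\times2$ matrix $B(t)$ and a vector $G(t)\in\R^2$, set
\begin{equation*}
\mc A[B,G]:=Q\begin{pmatrix}B&0\\(G-g)^T&0\end{pmatrix}Q^T+\dot QQ^T .
\end{equation*}
If $\zeta\ne0$ solves $\dot\zeta=-B^T\zeta$, then $\xi=Q(\zeta,0)$ and $b=Q(q\zeta^\perp/|\zeta|^2,\theta)$ form a Kelvin wave on $\mc A[B,G]$ if and only if
\begin{equation}\label{eq:amp}
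\dot\theta=-\frac{\zeta^\perp\cdot G}{|\zeta|^2}\,q,\qquad \dot q=(\zeta^\perp\cdot g)\,\theta .
\end{equation}
Moreover,
\begin{equation}\label{eq:add}
\mc A[B,G]+b\otimes\xi=\mc A\Big[B+q\frac{\zeta^\perp\otimes\zeta}{|\zeta|^2},\,G+\theta\zeta\Big]\qquad\text{and}\qquad|\xi\cdot e_3|\le|\zeta\cdot z| .
\end{equation}
\end{lemma}

\begin{proof}
With $r=|z|$, define the smooth functions
\begin{equation*}
e=\Big(\frac{\sin(r/2)}{r}z,\ \cos\frac r2\Big),\quad \kappa=1+\frac{\frac r2\cot\frac r2-1}{r^2}\,z^\perp\cdot g,\quad \Sigma=\begin{pmatrix}\kappa\mathsf J&-g/2\\ g^T/2&0\end{pmatrix}.
\end{equation*}
We claim that $\dot e=-\Sigma e$. Where $z=0$, both sides equal $(\dot z/2,0)$. Elsewhere, write $z=r\nu$ with $\nu=(\cos\phi,\sin\phi)$. Then $g=\dot r\nu+r(1+\dot\phi)\nu^\perp$ and $\kappa=\frac r2\cot\frac r2\,(1+\dot\phi)-\dot\phi$, so both sides equal
\begin{equation*}
\Big(\frac{\dot r}2\cos\frac r2\ \nu+\dot\phi\sin\frac r2\ \nu^\perp,\ -\frac{\dot r}{2}\sin\frac r2\Big).
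\end{equation*}
Let $Q$ solve $\dot Q=Q\Sigma$, with $Q(0)$ a rotation sending $e(0)$ to $e_3$. Then $Qe=e_3$ at all times, so $\xi\cdot e_3=(\zeta,0)\cdot e$. This gives the inequality in \eqref{eq:add}, and the identity there is immediate.

Since $\Sigma$ is skew-symmetric, the equation for $\xi$ in \eqref{eq:Kelvin} follows from the one for $\zeta$. With $v=q\zeta^\perp/|\zeta|^2$, the equation for $b$ becomes
\begin{equation*}
\ddt\begin{pmatrix}v\\ \theta\end{pmatrix}+\begin{pmatrix}B+2\kappa\mathsf J&-g\\ G^T&0\end{pmatrix}\begin{pmatrix}v\\ \theta\end{pmatrix}\in\R\begin{pmatrix}\zeta\\0\end{pmatrix}.
\end{equation*}
Its last component is the first equation in \eqref{eq:amp}. Because $B$ is trace-free, we have $\dot\zeta^\perp=B\zeta^\perp$, so the derivative of $q=\zeta^\perp\cdot v$ is $\zeta^\perp\cdot(\dot v+Bv)$. As $\zeta^\perp\cdot\mathsf Jv=0$, the component along $\zeta^\perp$ is the second equation in \eqref{eq:amp}.
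\end{proof}

\subsection{Chains of Waves}

We now stack waves indexed by $j\ge N$, each of them evolving on the flow created by those before it. Starting from $B_{N-1}=0$ and $G_{N-1}=0$, the system is
\begin{equation}\label{eq:chain}
\begin{gathered}
\dot\zeta_j=-B_{j-1}^T\zeta_j,\qquad \dot\theta_j=-\frac{\zeta_j^\perp\cdot G_{j-1}}{|\zeta_j|^2}\,q_j,\qquad \dot q_j=(\zeta_j^\perp\cdot g)\,\theta_j,\\
B_j=B_{j-1}+q_j\,\nu_j^\perp\otimes\nu_j,\qquad G_j=G_{j-1}+\theta_j\zeta_j,
\end{gathered}
\end{equation}
where $\zeta_j=k_j\nu_j$, $k_j>0$ and $\nu_j=(\cos\alpha_j,\sin\alpha_j)$. We will always have $0<\alpha_{j+1}-\alpha_j<\pi$, and we set
\begin{equation*}
\gamma_j=k_j\theta_j,\qquad \Omega_j=\sum_{i\le j}q_i,\qquad K_{j+1}=\cot(\alpha_{j+1}-\alpha_j).
\end{equation*}

\begin{lemma}\label{l:identities}
The quantities $\zeta_j^\perp\cdot\zeta_{j+1}$ and $c_{j+1}:=-\zeta_{j+1}^\perp\cdot G_j$ are constant in time, and
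\begin{gather}
\dot\alpha_j=\sum_{i<j}q_i\sin^2(\alpha_j-\alpha_i),\qquad \frac{\dot k_j}{k_j}=-\frac12\sum_{i<j}q_i\sin2(\alpha_j-\alpha_i),\label{eq:polar}\\
\ddt\frac{K_{j+1}}{k_j^2}=\frac{2\dot\alpha_j-\Omega_j}{k_j^2}.\label{eq:K}
\end{gather}
\end{lemma}

\begin{proof}
The vectors $\zeta_j$, $\zeta_{j+1}$ and $G_j$ all solve $\dot X=-B_j^TX$. For $G_j$, this follows by induction from $\dot\theta_j\zeta_j=-(B_j-B_{j-1})^TG_j$. Since $B_j$ is trace-free, the determinant of two solutions is constant. Equations \eqref{eq:polar} are the polar form of the equation for $\zeta_j$. Finally, with $d=\alpha_{j+1}-\alpha_j$ and $\beta_i=\alpha_j-\alpha_i$, they give $\dot d=\sum_{i\le j}q_i\sin d\,\sin(d+2\beta_i)$. Hence
\begin{equation*}
\dot K_{j+1}=-\sum_{i\le j}q_i\cos2\beta_i-K_{j+1}\sum_{i\le j}q_i\sin2\beta_i=2\dot\alpha_j-\Omega_j+2K_{j+1}\frac{\dot k_j}{k_j}.\qedhere
\end{equation*}
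\end{proof}

\section{A Cascade of Almost Vertical Waves}\label{s:cascade}

The goal of this Section is the following statement, which is all that will be used afterwards.

\begin{prop}\label{p:cascade}
There exist $T>0$ and, for all large $n$, times $0<\sigma_n<\sigma_n'<\sigma_{n+1}$ tending to $T$, smooth trace-free matrices $A_n$ and smooth Kelvin waves $(\xi_n,b_n)$ on $A_{n-1}$, defined on $[\sigma_n,T]$, such that $A_n=A_{n-1}+b_n\otimes\xi_n$ and the following holds.
\begin{enumerate}[(i)]
\item Let $\dot F_n=A_{n-1}F_n$ with $F_n(\sigma_n)={\rm Id}$. The sequences $A_{n-1}$, $\xi_n$, $|\xi_n|^{-1}$, $F_n$, $F_n^{-1}$ and $(\sigma_n'-\sigma_n)^{-1}$ are tame on $[\sigma_n,T]$.
\item There are functions $E_n:[\sigma_n,T]\to\,]0,1]$, with $E_n\le\exp(-2^{n^2/10})$ on $[\sigma_n,\sigma_n']$, such that $|b_n|\le2^{Cn^3}E_n$ and every Kelvin wave $(\xi_n,b)$ on $A_{n-1}$ satisfies
\begin{equation*}
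|b(t)|\le2^{Cn^3}\frac{E_n(t)}{E_n(t')}\,|b(t')|\qquad\text{for }\sigma_n\le t'\le t\le T .
\end{equation*}
\item We have $|\xi_n\cdot e_3|\,|b_n|\le2^{-n^{3/2}/3}$ on $[\sigma_n,T]$.
\item The integrals $\int_{\sigma_n'}^{\sigma_{n+1}}|\curl(A_nx)|\dt$ tend to $+\infty$.
\end{enumerate}
\end{prop}

\subsection{Choice of the Control}

Let $N$ be a large integer. For $n\ge N$, set
\begin{equation*}
\tau_n=\frac1{n!},\qquad s_n=2^{-n}\tau_n,\qquad \delta_n=2^{-2n^2},\qquad L_n=2^{n^{3/2}} .
\end{equation*}
Define $t_{N+1}=0$, $t_{n+1}=t_n+\tau_n$ and $T=\lim t_n$, so that $T-t_n\le2\tau_n$. For $n>N$, \emph{stage} $n$ is the interval $[t_n,t_{n+1}]$. It contains the four times
\begin{equation*}
t_n^1=t_n+s_n,\qquad t_n^2=t_n+2s_n,\qquad t_n^3=t_n+\tau_n/2,\qquad t_n^4=t_{n+1}-\delta_n .
\end{equation*}
Two waves are present at time $0$. With $W_N=2^{N^2/2}$, $\epsilon_N=2^{-N^{5/2}/2}$ and $\Gamma_N=W_N/\epsilon_N$, their initial values are
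\begin{equation*}
(\zeta_N,\theta_N,q_N)=(e_1,\Gamma_N,-W_N),\qquad(\zeta_{N+1},\theta_{N+1},q_{N+1})=(e_2,L_N/\epsilon_N,0).
\end{equation*}
Note that $\zeta_N$ and $\gamma_N=\Gamma_N$ never change.

\medskip

\textbf{The control during stage $n$.} We take $z=\epsilon(t)\nu_n^\perp$. With $D:=\nu_n\cdot G_n$, the scalar $\epsilon$ is defined by
\begin{equation}\label{eq:control}
\begin{cases}
\epsilon=0&\text{on }[t_n,t_n^1],\\[2pt]
\dot\epsilon=-\dfrac{\Omega_n(t_n^1)}{s_nD}\,\eta'\Big(\dfrac{t-t_n^1}{s_n}\Big)&\text{on }[t_n^1,t_n^2],\\[8pt]
\epsilon=\epsilon_n:=\epsilon(t_n^2)&\text{on }[t_n^2,t_n^4],\\[2pt]
\epsilon=\epsilon_n\big(1-\eta((t-t_n^4)/\delta_n)\big)&\text{on }[t_n^4,t_{n+1}].
\end{cases}
\end{equation}
Writing $\beta_j=\alpha_n-\alpha_j$, we then have
\begin{equation}\label{eq:g}
g=\dot\epsilon\,\nu_n^\perp-\epsilon(1+\dot\alpha_n)\nu_n,\qquad \dot q_j=\gamma_j\big(\dot\epsilon\cos\beta_j-\epsilon(1+\dot\alpha_n)\sin\beta_j\big).
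\end{equation}
In view of \eqref{eq:polar}, this is a closed system of ODEs for $\epsilon$ and the waves $j\le n$. Once it is solved, we define
\begin{equation*}
\Gamma_n=\gamma_n(t_{n+1}),\qquad W_n=\epsilon_n\Gamma_n,\qquad h_n(t)=\frac{k_n(t_{n+1})}{k_n(t)}\quad(\text{and } h_N=1).
\end{equation*}

\textbf{The new wave.} Wave $n+1$ is introduced at time $t_n^3$. We fix its wave vector by $K_{n+1}(t_n^3)=-L_n^2$ and $\zeta_n^\perp\cdot\zeta_{n+1}=k_n(t_{n+1})$. By Lemma \ref{l:identities}, we have at all later times, and also for $n=N$,
\begin{equation}\label{eq:zeta}
\zeta_{n+1}=h_n\big(K_{n+1}\nu_n+\nu_n^\perp\big),\qquad\ddt\big(h_n^2K_{n+1}\big)=h_n^2\big(2\dot\alpha_n-\Omega_n\big).
\end{equation}
Its amplitude solves a linear system. We select the solution such that
\begin{equation}\label{eq:seed}
q_{n+1}(t_n^3)=\frac{\epsilon_n}{\rho_n}\theta_{n+1}(t_n^3),\qquad\theta_{n+1}(t_{n+1}^1)=\frac{L_n}{\epsilon_n},\qquad\text{where }\rho_n:=\frac{\sqrt{W_n}}{L_n^2}.
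\end{equation}
The second condition is not circular, because $z=0$ on $[t_{n+1},t_{n+1}^1]$. It also holds for $n=N$.

\subsection{\textsl{A Priori} Estimates}

\begin{lemma}\label{l:apriori}
If $N$ is large enough, all the stages can be carried out, and for every $j\ge N$ we have
\begin{gather}
\begin{gathered}
2^{j^2/3}\le W_j\le2^{j^2},\qquad 2^{-j^{5/2}}\le\epsilon_j\le2^{-j^{5/2}/5},\\
W_j\ge2^{j/2}W_{j-1}\quad\text{and}\quad\epsilon_j\le\epsilon_{j-1}/2\qquad\text{if }j>N,
\end{gathered}\label{eq:H1}\\[4pt]
\begin{gathered}
|q_j(t_{j+1})+W_j|\le W_j/4,\qquad|q_{j+1}(t_{j+1})|\le L_j^2,\\
|K_{j+1}(t_{j+1})|\le L_j^3,\qquad0<c_{j+1}\le j\,\Gamma_j,
\end{gathered}\label{eq:H2}\\[4pt]
W_j/2\le-q_j\le2W_j\qquad\text{for }t\ge t_{j+1},\label{eq:B1}\\
1/2\le\epsilon_j\theta_{j+1}/L_j\le2\qquad\text{for }t\ge t_{j+1}^1 .\label{eq:B2}
\end{gather}
\end{lemma}

\begin{proof}
In this proof, $o(1)$ denotes a quantity which tends to zero as $N\to+\infty$, uniformly in all other indices. Every implicit constant is deduced from \eqref{eq:H1}--\eqref{eq:B2}, which contain none, so these constants are absolute and do not deteriorate from one stage to the next. We will constantly use that
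\begin{equation*}
\log(1/s_{j+1})=o(\log L_j)\qquad\text{and}\qquad\log L_j=o(\log W_j).
\end{equation*}

Inequalities \eqref{eq:H1} and \eqref{eq:H2} are true for $j=N$. Let $n>N$, and assume that the earlier stages are complete and that these inequalities hold for $j<n$. In Steps 1 to 3, we work on an interval $[0,t^*]$, with $t_n\le t^*\le t_{n+1}$, on which the solution exists and \eqref{eq:B1}--\eqref{eq:B2} hold for $j<n$.

\medskip

\textbf{STEP 1: the waves align.} We prove by induction on $j<n$ that
\begin{equation}\label{eq:align}
\tfrac14W_j(t-t_{j+1})\le K_{j+1}\le4W_j(t-t_{j+1})\qquad\text{for }t\ge t_{j+1}^1 .
\end{equation}
Let $N<j\le n$ and suppose this known for all smaller indices. For $i<j$ and $t\ge t_j^1$, we have $0<\alpha_j-\alpha_i\le\sum_{l=i}^{j-1}1/K_{l+1}$. The sequences $W_ls_{l+1}$ and $W_l\tau_{l+1}$ at least double with $l$, so
\begin{equation}\label{eq:angles}
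\alpha_j-\alpha_i\lesssim\frac1{W_is_{i+1}}\ \text{ for }t\ge t_j^1,\qquad \alpha_j-\alpha_i\lesssim\frac1{W_i\tau_{i+1}}\ \text{ for }t\ge t_j^3 .
\end{equation}
We insert these bounds in \eqref{eq:polar}. The first gives $|\dot\alpha_j|\lesssim\sum_i(W_is_{i+1}^2)^{-1}$. The second gives $|\dot k_j/k_j|\lesssim\sum_{i<j}\tau_{i+1}^{-1}\lesssim\tau_j^{-1}$ for $t\ge t_j^3$. Since $T-t_j^4=o(\tau_j)$, it follows that
\begin{equation}\label{eq:slow}
\dot\alpha_j=o(1)\ \text{ for }t\ge t_j^1,\qquad h_j\approx1\ \text{ for }t\ge t_j^3,\qquad h_j=1+o(1)\ \text{ for }t\ge t_j^4 .
\end{equation}
For $j=N$, we simply have $\dot\alpha_N=0$ and $h_N=1$. Now let $N\le j<n$. By \eqref{eq:H1} and \eqref{eq:B1}, we have $\Omega_j=q_j+o(W_j)$ for $t\ge t_{j+1}$, so \eqref{eq:zeta} yields
\begin{equation}\label{eq:shear}
\frac{W_j}3\le\ddt\big(h_j^2K_{j+1}\big)\le3W_j\qquad\text{for }t\ge t_{j+1}.
\end{equation}
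As $|K_{j+1}(t_{j+1})|\le L_j^3=o(W_js_{j+1})$, this proves \eqref{eq:align}. Note that \eqref{eq:angles} and \eqref{eq:slow} have been obtained for $j=n$ as well, and that \eqref{eq:B2} has not been used.

\medskip

\textbf{STEP 2: size of the gradients and of the control.} By \eqref{eq:zeta}, \eqref{eq:align} and \eqref{eq:B2}, we have, for $N<j\le n$ and $t\ge t_j^1$,
\begin{equation}\label{eq:gamma}
k_j\approx W_{j-1}(t-t_j),\qquad\gamma_j\approx L_{j-1}\Gamma_{j-1}(t-t_j).
\end{equation}
For $N<j<n$, this shows that $\gamma_j\approx\Gamma_j\approx L_{j-1}\tau_j\Gamma_{j-1}$ when $t\ge t_j+\tau_j/4$. Therefore, for $t\ge t_n^1$, we have $\sum_{j<n}\gamma_j\lesssim\Gamma_{n-1}=o(\gamma_n)$. Using also \eqref{eq:angles}, we get
\begin{equation}\label{eq:D}
D=(1+o(1))\gamma_n,\qquad\sum_{j<n}\gamma_j\beta_j\lesssim\sum_{j<n}\frac1{\epsilon_js_{j+1}}\lesssim\frac1{\epsilon_{n-1}s_n}.
\end{equation}
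All the $q_j$ are constant on $[t_n,t_n^1]$, so $-\Omega_n(t_n^1)\approx W_{n-1}$ by \eqref{eq:H2} and \eqref{eq:B1}. On $[t_n^1,t_n^2]$, we have $D\approx L_{n-1}\Gamma_{n-1}s_n$. Hence $\epsilon$ is nondecreasing there and
\begin{equation}\label{eq:eps}
\epsilon_n\approx\bar\epsilon_n:=\frac{\epsilon_{n-1}}{L_{n-1}s_n}\quad(\text{if }t^*\ge t_n^2),\qquad\int_{t_n}^{t^*}|g|\dt\lesssim\bar\epsilon_n .
\end{equation}
Lastly, $\dot q_n=\gamma_n\dot\epsilon$ by \eqref{eq:g}, so that
\begin{equation}\label{eq:qn}
|q_n|\lesssim W_{n-1}\ \text{ on }[t_n,t_n^4],\qquad|q_n|\lesssim2^nW_{n-1}\ \text{ on }[t_n^4,t_{n+1}].
\end{equation}
These estimates also hold for the earlier stages. In particular, \eqref{eq:gamma} and \eqref{eq:eps} give $W_j\approx2^jW_{j-1}$ for $N<j<n$.

\medskip

\textbf{STEP 3: closing the bootstrap.} Let $j<n$. For $t\ge t_{j+1}$, the equation for $q_j$ gives
\begin{equation*}
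|q_j(t)-q_j(t_{j+1})|\lesssim\Gamma_j\sum_{j<i\le n}\bar\epsilon_i=o(W_j).
\end{equation*}
Next, we have $|q_{j+1}|\lesssim2^jW_j$ for $t\ge t_{j+1}$, by \eqref{eq:qn} during stage $j+1$ and by \eqref{eq:B1} afterwards. Since $\dot\theta_{j+1}=c_{j+1}q_{j+1}/k_{j+1}^2$, we find, for $t\ge t_{j+1}^1$,
\begin{equation}\label{eq:theta}
\Big|\theta_{j+1}(t)-\frac{L_j}{\epsilon_j}\Big|\lesssim\frac{j\,\Gamma_j\,2^jW_j}{W_j^2s_{j+1}}=\frac{j2^j}{\epsilon_js_{j+1}}=o\Big(\frac{L_j}{\epsilon_j}\Big).
\end{equation}
Thus \eqref{eq:B1} and \eqref{eq:B2} hold with a fixed margin. The unknowns remain bounded, and the $k_j$ and $D$ (for $t\ge t_n^1$) stay away from zero. By continuity, we may take $t^*=t_{n+1}$.

We then have $W_n\approx2^nW_{n-1}$ and $\log_2(\epsilon_{n-1}/\epsilon_n)=(1+o(1))n^{3/2}$, which give \eqref{eq:H1} for $j=n$. On $[t_n^4,t_{n+1}]$, we have $\gamma_n=(1+o(1))\Gamma_n$ by \eqref{eq:slow} and \eqref{eq:theta}. Integrating $\dot q_n=\gamma_n\dot\epsilon$ there and using \eqref{eq:qn}, we obtain $q_n(t_{n+1})=-(1+o(1))W_n$. This is the first inequality of \eqref{eq:H2} for $j=n$.

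\medskip

\textbf{STEP 4: the tilt cancels the shear.} Summing \eqref{eq:g} over $j\le n$ and using \eqref{eq:D} and \eqref{eq:eps}, we get
\begin{equation*}
|\dot\Omega_n-D\dot\epsilon|\lesssim\frac{\epsilon_n}{\epsilon_{n-1}s_n}\approx\frac1{L_{n-1}s_n^2}=o(1).
\end{equation*}
By the choice \eqref{eq:control}, this implies $|\Omega_n|\le1$ on $[t_n^2,t_n^4]$. On $[t_n^4,t_{n+1}]$, we have $|\Omega_n|\lesssim W_n$, and $W_n\delta_n=o(1)$. By \eqref{eq:zeta}, the quantity $h_n^2K_{n+1}$ therefore varies by $o(1)$ on $[t_n^3,t_{n+1}]$, and
\begin{equation}\label{eq:frozen}
-K_{n+1}\approx k_{n+1}\approx L_n^2\qquad\text{on }[t_n^3,t_{n+1}].
\end{equation}
Furthermore, $L_n^2/(\epsilon_{n-1}s_n)\le L_n^2/\epsilon_n=o(\Gamma_n)$, so \eqref{eq:D} gives
\begin{equation*}
c_{n+1}=h_n\Big(D+K_{n+1}\sum_{j<n}\gamma_j\sin\beta_j\Big)\approx\Gamma_n .
\end{equation*}
This proves the second line of \eqref{eq:H2} for $j=n$.

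\medskip

\textbf{STEP 5: the two amplifications.} The amplitude $(\theta,q)=(\theta_{n+1},q_{n+1})$ solves
\begin{equation}\label{eq:ab}
\dot\theta=\mathsf a\,q,\qquad\dot q=\mathsf b\,\theta,\qquad\text{with }\mathsf a=\frac{c_{n+1}}{k_{n+1}^2},\quad\mathsf b=\zeta_{n+1}^\perp\cdot g .
\end{equation}
During stage $n$, we have $\mathsf b=h_n\big(K_{n+1}\dot\epsilon+\epsilon(1+\dot\alpha_n)\big)$. Start from any $\theta(t_n^3)>0$, with $q(t_n^3)$ as in \eqref{eq:seed}.

On $[t_n^3,t_n^4]$, we have $\mathsf a\approx\Gamma_n/L_n^4$ and $\mathsf b\approx\epsilon_n$. In terms of $\tilde q=\rho_nq/\epsilon_n$, the system reads
\begin{equation}\label{eq:RT}
\dot\theta=\rho_n\mathsf a_1\tilde q,\qquad\dot{\tilde q}=\rho_n\mathsf b_1\theta,\qquad\text{with }\mathsf a_1\approx\mathsf b_1\approx1 .
\end{equation}
The ratio $R=\tilde q/\theta$ starts from $1$ and solves $\dot R=\rho_n(\mathsf b_1-\mathsf a_1R^2)$. Therefore
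\begin{equation}\label{eq:growth}
\tilde q\approx\theta\qquad\text{and}\qquad\dot\theta\approx\rho_n\theta\qquad\text{on }[t_n^3,t_n^4].
\end{equation}

On $[t_n^4,t_{n+1}]$, both $K_{n+1}$ and $\dot\epsilon$ are nonpositive. Hence $\mathsf b\ge0$, and $\theta$ and $q$ keep increasing. By \eqref{eq:frozen},
\begin{equation}\label{eq:ramp}
\int_{t_n^4}^{t_{n+1}}\mathsf a\dt\lesssim\frac{\Gamma_n\delta_n}{L_n^4},\qquad\int_{t_n^4}^{t_{n+1}}\mathsf b\dt\approx\epsilon_nL_n^2 .
\end{equation}
It follows that $q\lesssim\epsilon_nL_n^2\,\theta(t_{n+1})$ on this interval, and then that $\theta(t_{n+1})-\theta(t_n^4)\lesssim W_n\delta_n\theta(t_{n+1})$. So $\theta$ is almost constant there, and $q(t_{n+1})\approx\epsilon_nL_n^2\,\theta(t_{n+1})$.

On $[t_{n+1},t_{n+1}^1]$, we have $g=0$, so all the $q_j$ are constant. In particular, \eqref{eq:B1} holds there for all $j\le n$, and Step 1 gives \eqref{eq:shear} and \eqref{eq:align} for $j=n$. Thus $Y=h_n^2K_{n+1}$ increases at a speed $\approx W_n$ from a value below $-1$ to a value above $1$, while $k_{n+1}^2\approx1+Y^2$. Hence $\int\mathsf a\dt\approx\Gamma_n/W_n=1/\epsilon_n$ on this interval, and
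\begin{equation*}
\theta(t_{n+1}^1)\approx\frac{q(t_{n+1})}{\epsilon_n}\approx L_n^2\,\theta(t_{n+1}).
\end{equation*}
This is the Orr amplification. The left-hand side is positive, so we can multiply the solution by a positive constant to achieve \eqref{eq:seed}. We then have
\begin{equation}\label{eq:small}
0<\theta_{n+1}\lesssim\frac1{L_n\epsilon_n}\qquad\text{and}\qquad0<q_{n+1}\lesssim L_n\qquad\text{on }[t_n^3,t_{n+1}].
\end{equation}
This gives the remaining inequality in \eqref{eq:H2} and completes the induction.
\end{proof}

\subsection{Smoothness of the Control}

The control is switched on and off very quickly, but its amplitude decays faster than any power of these rates.

\begin{lemma}\label{l:smooth}
Setting $z(T)=0$, we have $z\in C^\infty([0,T])$ and $|z|\le1$.
\end{lemma}

\begin{proof}
The function $z$ is smooth on $[0,T[$, because $\epsilon$ is constant near each junction in \eqref{eq:control}. On $[t_n^1,t_{n+1}]$, take as unknowns $\epsilon/\epsilon_n$ and $\alpha_j$, $q_j$, $\epsilon_n\gamma_j$ for $j\le n$. They are bounded by $2^{2n^2}$. They satisfy a closed system, made of \eqref{eq:polar}, \eqref{eq:control}, \eqref{eq:g} and
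\begin{equation*}
\dot\gamma_j=\gamma_j\frac{\dot k_j}{k_j}+q_j\sum_{i<j}\gamma_i\sin(\alpha_j-\alpha_i).
\end{equation*}
The right-hand sides are polynomials of bounded degree, with at most $n^C$ terms, in the following quantities: the unknowns; sines and cosines of differences of angles; given functions of time whose derivatives of order $m$ are at most $2^{C_mn^2}$; and, on $[t_n^1,t_n^2]$, the inverse of $\epsilon_nD=\sum\epsilon_n\gamma_j\cos\beta_j\approx W_{n-1}$. Differentiating repeatedly, we see that the derivatives of order $m$ of all the unknowns are at most $2^{C_mn^2}$. Hence, during stage $n$,
\begin{equation*}
|z^{(m)}|\le\epsilon_n2^{C_mn^2}\le2^{C_mn^2-n^{5/2}/5},
\end{equation*}
which tends to zero for every fixed $m$. Finally, $|z|\le\epsilon_n\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:cascade}}

We apply Lemma \ref{l:frame} to this control. Let $A_n=\mc A[B_n,G_n]$, and let $(\xi_n,b_n)$ be the Kelvin wave associated with $(\zeta_n,\theta_n,q_n)$. For $n>N$, set $\sigma_{n+1}=t_n^3$ and $\sigma_{n+1}'=t_n^3+\tau_n/4$. Now that $g$ is a given smooth function, \eqref{eq:chain} is a triangular succession of linear equations, so each wave is smooth up to time $T$.

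\medskip

\textbf{Point (i).} By the proof of Lemma \ref{l:apriori}, the quantities $k_j^{\pm1}$, $\theta_j$ and $q_j$ are bounded by $2^{Cj^3}$ on their whole interval of definition. Differentiating \eqref{eq:chain} shows that $A_{n-1}$, $\xi_n$ and $|\xi_n|^{-1}$ are tame. Let $\Psi$ solve $\dot\Psi=B_{n-1}\Psi$ with $\Psi(\sigma_n)={\rm Id}$. Then $\Psi(t)^T\zeta_j(t)=\zeta_j(\sigma_n)$ for $j=n-1$ and $j=n$, and these two vectors have determinant $k_{n-1}(t_n)\ge1$. Hence $|\Psi|\le2^{Cn^3}$. Each column of $Q^TF_n$ solves $\dot X_h=B_{n-1}X_h$, $\dot X_3=(G_{n-1}-g)\cdot X_h$, so $|F_n|\le2^{Cn^3}$. Since $\det F_n=1$, the same holds for $F_n^{-1}$. The bounds on derivatives follow from the equation.

\medskip

\textbf{Point (ii).} We argue for the wave $n+1$. Set
\begin{equation*}
E_{n+1}(t)=\frac{\theta_{n+1}(\min\{t,t_n^4\})}{\theta_{n+1}(t_n^4)} .
\end{equation*}
By \eqref{eq:growth}, we have $|b_{n+1}|\le2^{Cn^3}E_{n+1}$, as well as $E_{n+1}\le\exp(-\rho_n\tau_n/C)$ on $[\sigma_{n+1},\sigma_{n+1}']$. As $\rho_n\tau_n\ge2^{n^2/7}$, this is small enough.

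It remains to bound the propagator of \eqref{eq:ab}, since the norms of $b$, $(\theta,q)$ and $(\theta,\tilde q)$ are equivalent up to factors $2^{Cn^3}$. On $[t_n^3,t_n^4]$, system \eqref{eq:RT} preserves the positive quadrant. Any solution of size $1$ at time $t'$ is therefore dominated componentwise by $C(\theta_{n+1},\tilde q_{n+1})/\theta_{n+1}(t')$, hence by $CE_{n+1}(t)/E_{n+1}(t')$. On each of the intervals $[t_n^4,t_{n+1}]$, $[t_{n+1},t_{n+1}^1]$ and $[t_{n+1}^1,T]$, we apply Lemma \ref{l:ODE}. The integrals of $\mathsf a$ and $|\mathsf b|$ are at most $2^{Cn^3}$, and we only have to check that their product is bounded. On the first interval this is \eqref{eq:ramp}, and on the second $\mathsf b=0$. On the third, \eqref{eq:gamma} and \eqref{eq:eps} give
\begin{equation*}
\int\mathsf a\dt\,\int|\mathsf b|\dt\lesssim\frac{\Gamma_n}{W_n^2s_{n+1}}\;W_n\tau_{n+1}\epsilon_{n+1}=2^{n+1}\frac{\epsilon_{n+1}}{\epsilon_n}\le1 .
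\end{equation*}

\textbf{Point (iii).} By \eqref{eq:add}, we must bound $|\zeta_j\cdot z|\,(\theta_j+|q_j|/k_j)$. During stage $j-1$, we have $|\zeta_j\cdot z|=\epsilon h_{j-1}\lesssim\epsilon_{j-1}$, so this is $\lesssim1/L_{j-1}$ by \eqref{eq:small} and \eqref{eq:frozen}. During stage $j$, it vanishes. During a stage $n>j$, estimates \eqref{eq:angles} and \eqref{eq:eps} bound it by
\begin{equation*}
\epsilon\,(\alpha_n-\alpha_j)(\gamma_j+|q_j|)\lesssim\frac{\epsilon_{j+1}\Gamma_j}{W_js_{j+1}}\approx\frac1{L_js_{j+1}^2}.
\end{equation*}
All these bounds are below $2^{-j^{3/2}/3}$.

\medskip

\textbf{Point (iv).} The definition of $\mc A$ gives $|\curl(A_nx)|\ge|G_n|-C$, where $C$ depends only on the control. On $[t_n+\tau_n/4,t_n^3]\subset[\sigma_n',\sigma_{n+1}]$, we have $|G_n|\ge D\approx\Gamma_n$, and $\Gamma_n\tau_n\to+\infty$. \qed

\section{Construction of the Singular Solution}\label{s:PDE}

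The wave $n$ will oscillate at the frequency
\begin{equation*}
\lambda_n=\exp\big(2^{n^{5/4}}\big).
\end{equation*}
In this Section, $o(1)$ refers to the limit $n\to+\infty$. For every fixed $C$, we have
\begin{equation}\label{eq:scales}
2^{Cn^3}=\lambda_{n-1}^{o(1)},\qquad\lambda_{n-1}=\lambda_n^{o(1)},\qquad\lambda_n^C\exp\big(-2^{n^2/10}\big)\to0 .
\end{equation}

\subsection{Localizing One Wave}

\begin{prop}\label{p:layer}
For all large $n$, there are $w_n,p_n\in C^\infty([0,T]\times\R^3)$, with $\D(w_n)=0$, such that:
\begin{enumerate}[(i)]
\item $w_n$ and $p_n$ are supported in $\{t>\sigma_n,\ |x|<\lambda_{n-1}^{-3/2}\}$, and $w_n=(b_n\otimes\xi_n)x$ for $t\ge\sigma_n'$ and $|x|\le\lambda_n^{-3/2}$;
\item $|\partial_3w_n|\le C2^{-n^{3/2}/3}$ and $|\nabla^2w_n|\le\lambda_n^2$ everywhere;
\item for every $m$, the function
\begin{equation*}
f_n:=\partial_tw_n+(A_{n-1}x)\cdot\nabla w_n+A_{n-1}w_n+w_n\cdot\nabla w_n+\nabla p_n
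\end{equation*}
satisfies $\|f_n\|_{C^m([0,T]\times\R^3)}\le\lambda_n^{-1}$ as soon as $n$ is large enough.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $J\ge1$. We will construct $w_n$ and $p_n$ satisfying (i), (ii) and $\|f_n\|_{C^J}\le\lambda_n^{-1}$ for all $n\ge n(J)$, with a constant in (ii) that does not depend on $J$. This is enough: we may assume that $n(J)$ is increasing, and use the construction of order $J$ for $n(J)\le n<n(J+1)$. We drop the index $n$ and write $A=A_{n-1}$.

\medskip

\textbf{STEP 1: the profile equation.} Let $\ell=\lambda_{n-1}^{-2}$ and $\mu=(\lambda\ell)^{-1}=\lambda^{-1+o(1)}$. On $[\sigma,T]$, the variables
\begin{equation*}
y=\ell^{-1}F(t)^{-1}x\qquad\text{and}\qquad\vartheta=\lambda\,\xi(t)\cdot x
\end{equation*}
are annihilated by $\partial_t+(Ax)\cdot\nabla$. We look for $\bar w=\lambda^{-1}V(t,y,\vartheta)$ and $\bar p=\lambda^{-2}P(t,y,\vartheta)$, where $V$ and $P$ are $2\pi$-periodic in $\vartheta$ with zero mean. The gradient becomes $\lambda\mc D$, with
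\begin{equation*}
\mc D=\xi\partial_\vartheta+\mu\nabla',\qquad\nabla'=F^{-T}\nabla_y .
\end{equation*}
The expression in (iii), evaluated on $(\bar w,\bar p)$, is
\begin{equation}\label{eq:res}
\bar f=\lambda^{-1}\big(\partial_tV+AV+V\cdot\mc DV+\mc DP\big).
\end{equation}
We write $\langle\,\cdot\,\rangle$ for the mean in $\vartheta$, and $\partial_\vartheta^{-1}$ for the primitive with zero mean. Given mean-free profiles $U_0,\dots,U_J$ orthogonal to $\xi$, let $\Phi_j=-|\xi|^{-2}\xi\times\partial_\vartheta^{-1}U_j$, so that $\xi\times\partial_\vartheta\Phi_j=U_j$. Set
\begin{equation*}
V=\mc D\times\sum_{j=0}^J\mu^j\Phi_j=\sum_{j=0}^{J+1}\mu^jV_j,\qquad V_j=U_j+\nabla'\times\Phi_{j-1},\qquad P=\sum_{j=0}^J\mu^jP_j,
\end{equation*}
where $\Phi_{-1}=U_{J+1}=0$. Then $\bar w$ is exactly divergence-free, and the mean of the bracket in \eqref{eq:res} is $\mu\nabla'\cdot\langle V\otimes V\rangle$. For $j\le J$, the coefficient of $\mu^j$ in its mean-free part vanishes if
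\begin{equation}\label{eq:order}
\partial_tU_j+AU_j+\xi\,\partial_\vartheta P_j=-R_j,
\end{equation}
where $R_0=0$ and, for $j\ge1$,
\begin{gather*}
R_j=(\partial_t+A)(\nabla'\times\Phi_{j-1})+\nabla'P_{j-1}+\mc N_j-\langle\mc N_j\rangle,\\
\mc N_j=\sum_{i=1}^{j}\big(\xi\cdot\nabla'\times\Phi_{i-1}\big)\partial_\vartheta V_{j-i}+\sum_{i=0}^{j-1}V_i\cdot\nabla'V_{j-1-i}.
\end{gather*}
Here we have used $\xi\cdot U_i=0$. The point is that $R_j$ only involves profiles of index less than $j$.

\medskip

\textbf{STEP 2: solving for the profiles.} Let $\chi$ be smooth, supported in $\{|y|\le1\}$ and equal to $1$ for $|y|\le1/2$. Let $\psi$ be smooth, odd and $2\pi$-periodic, with $\psi(\vartheta)=\vartheta$ for $|\vartheta|\le1$. Denote by $S(t,t')$ the propagator of the equation for $b$ in \eqref{eq:Kelvin}, and by $\Pi(t)$ the orthogonal projection on the plane normal to $\xi(t)$. We define
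\begin{gather*}
U_0=b_n(t)\chi(y)\psi(\vartheta),\qquad U_j=-\int_\sigma^tS(t,t')\,\Pi(t')R_j(t')\,{\rm d}t'\quad(j\ge1),\\
P_j=-|\xi|^{-2}\partial_\vartheta^{-1}\big(2\xi\cdot AU_j+\xi\cdot R_j\big).
\end{gather*}
These are mean-free and solve \eqref{eq:order}. All the operations involved are local in $y$, so the profiles are supported in $\{|y|\le1\}$. On $\{|y|<1/2\}$, the profiles of index $0$ do not depend on $y$, and by induction $R_j$, $U_j$ and $P_j$ vanish there for $j\ge1$. Thus $V=b_n\psi(\vartheta)$ on that set.

We claim that every derivative in $(t,y,\vartheta)$ of $U_j$ and $P_j$ is bounded by
\begin{equation}\label{eq:profiles}
2^{Cn^3}E(t),
\end{equation}
with $C$ depending on $j$ and on the order of the derivative, but not on $n$. If this holds for the indices below $j$, then it holds for $R_j$, because the coefficients are tame and $E^2\le E$. Derivatives in $(y,\vartheta)$ commute with $S$, so Proposition \ref{p:cascade} (ii) gives the bound for these derivatives of $U_j$, including when $j=0$. Time derivatives are then read from the ODE satisfied by $U_j$, and $P_j$ from its formula.

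\medskip

\textbf{STEP 3: size of the error.} We have obtained
\begin{equation*}
\bar f=\lambda^{-1}\mu\,\nabla'\cdot\langle V\otimes V\rangle+\lambda^{-1}\mu^{J+1}\mc R,
\end{equation*}
where $\mc R$ is a tame function of $(t,y,\vartheta)$. By \eqref{eq:scales}, each derivative in $(t,x)$ costs a factor $\lambda^{o(1)}$ on the first term, which does not depend on $\vartheta$, and a factor $\lambda^{1+o(1)}$ on the second. Hence $\|\bar f\|_{C^J}\le\lambda^{-2+o(1)}$.

Let $\eta_n(t)=\eta\big((t-\sigma)/(\sigma'-\sigma)\big)$, and set $w_n=\eta_n\bar w$ and $p_n=\eta_n\bar p$. Then
\begin{equation*}
f_n=\eta_n\bar f+\dot\eta_n\bar w+(\eta_n^2-\eta_n)\,\bar w\cdot\nabla\bar w .
\end{equation*}
The last two terms vanish unless $t\in[\sigma,\sigma']$. By \eqref{eq:profiles}, their $C^J$ norms are at most $\lambda^{J+1}\exp(-2^{n^2/10})$. So $\|f_n\|_{C^J}\le\lambda^{-1}$ for large $n$.

\medskip

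\textbf{STEP 4: the remaining properties.} On the support, $|x|\le|F|\ell<\lambda_{n-1}^{-3/2}$. If $|x|\le\lambda^{-3/2}$, then $|y|<1/2$ and $|\vartheta|\le1$, so $\bar w=b_n(\xi\cdot x)$. This is (i). Finally,
\begin{equation*}
\partial_3\bar w=(\xi\cdot e_3)\,b_n\,\chi(y)\psi'(\vartheta)+O\big(\lambda^{-1+o(1)}\big),\qquad|\nabla^2\bar w|\le\lambda^{1+o(1)},
\end{equation*}
and (ii) follows from Proposition \ref{p:cascade} (iii).
\end{proof}

\subsection{Proof of Theorem \ref{t:main}: Summation of the Layers}

Fix $n_0$ such that Propositions \ref{p:cascade} and \ref{p:layer} apply for all $n\ge n_0$. For a trace-free matrix $A$, we have $\curl(x\times Ax)=-3Ax$. The field
\begin{equation*}
u^{n_0}(t,x)=-\frac13\eta_{n_0}(t)\curl\big(\chi(x)\,x\times A_{n_0}(t)x\big),
\end{equation*}
extended by zero for $t\le\sigma_{n_0}$, is therefore smooth on $[0,T]\times\R^3$, divergence-free, supported in the unit ball, and equal to $A_{n_0}x$ for $t\ge\sigma_{n_0}'$ and $|x|\le1/2$. Set $u^n=u^{n-1}+w_n$ for $n>n_0$. By induction,
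\begin{equation}\label{eq:linear}
u^n(t,x)=A_n(t)x\qquad\text{for }t\ge\sigma_n'\text{ and }|x|\le\lambda_n^{-3/2}.
\end{equation}
In particular, $u^{n-1}=A_{n-1}x$ near the support of $w_n$. Adding $w_n$ to the velocity and $p_n$ to the pressure thus adds exactly $f_n$ to the left-hand side of \eqref{eq:Euler}. We define
\begin{equation*}
u=u^{n_0}+\sum_{n>n_0}w_n,\qquad p=\sum_{n>n_0}p_n,\qquad f=\big(\partial_t+u^{n_0}\cdot\nabla\big)u^{n_0}+\sum_{n>n_0}f_n .
\end{equation*}
These sums are locally finite away from the point $(T,0)$. So $(u,p)$ is smooth outside that point and solves \eqref{eq:Euler} with $u(0)=0$. By Proposition \ref{p:layer} (iii), the series defining $f$ converges in every $C^m([0,T]\times\R^3)$.

For $t\in[\sigma_n',\sigma_{n+1}]$, we have $u=u^n$, so $\omega(t,0)=\curl(A_nx)$ by \eqref{eq:linear}. Proposition \ref{p:cascade} (iv) shows that $\int_0^T|\omega(t,0)|\dt=+\infty$. Lastly, Proposition \ref{p:layer} (ii) and Lemma \ref{l:log} give
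\begin{equation*}
\sup_{0\le t\le T}\|\partial_3w_n(t)\|_{X_s}\le C(s)\Big(2^{sn^{5/4}-n^{3/2}/3}+\lambda_n^{-1}\Big).
\end{equation*}
This is summable for every $s$, so the series for $\partial_3u$ converges in $C^0([0,T];X_s)$. The Theorem is proved. \qed

\section{Continuation Criteria}\label{s:crit}

\begin{proof}[Proof (of Theorem \ref{t:crit})]
The $L^2$ norm of $u$ is bounded by the energy estimate. By Proposition \ref{p:classical}, it is enough to bound $\omega$ in $L^\infty$. We use the equation
\begin{equation}\label{eq:vort}
(\partial_t+u\cdot\nabla)\omega=\omega\cdot\nabla u+\curl f .
\end{equation}

\textbf{First case: two derivatives.} The skew-symmetric part of $\nabla u$ annihilates $\omega$, so $\omega\cdot\nabla u_i=\omega\cdot\partial_iu$. We use this form for $i=1,2$. For $i=3$, we keep $\omega\cdot\nabla u_3$ and recall that $\partial_3u_3=-\partial_1u_1-\partial_2u_2$. This gives the pointwise inequality
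\begin{equation*}
|\omega\cdot\nabla u|\lesssim\big(|\partial_1u|+|\partial_2u|\big)|\omega|,
\end{equation*}
and Gr\"onwall's lemma concludes.

\medskip

\textbf{Second case: two vorticity components.} Constants may now depend on $s$, on $f$ and on the energy. Set $a(t)=1+\|\omega_h(t)\|_{X_s}$ and $M(t)=1+\sup_{[0,t]}\|\omega\|_{L^\infty}$. Take $t_0<T$ and let $\delta=\int_{t_0}^Ta\dt$. By Proposition \ref{p:classical}, we have $\|\nabla u_3\|_{L^\infty}\lesssim a$, so the third component of \eqref{eq:vort} gives
\begin{equation}\label{eq:om3}
\|\omega_3(t)\|_{L^\infty}\le C(t_0)+C\delta M(t)\qquad\text{for }t_0\le t<T .
\end{equation}

For $\omega_h$, the idea is that its part at a given scale cannot vary too quickly, and so cannot be large without having a large time integral. Let $\varphi_k$ be a standard mollifier of radius $2^{-2^k}$, and $\omega^k=\varphi_k*\omega$. Since $u$ and $\omega$ are divergence-free,
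\begin{multline*}
(\partial_t+u\cdot\nabla)\omega^k(x)=\varphi_k*\curl f(x)\\
+\sum_j\int\partial_j\varphi_k(x-y)\Big\{\big(u_j(x)-u_j(y)\big)\omega(y)+\omega_j(y)\big(u(y)-u(x)\big)\Big\}\,{\rm d}y .
\end{multline*}
By the log-Lipschitz estimate, the right-hand side is at most $C2^kM^2$. Integrating along trajectories, we see that $d_k:=\|\omega_h^{k+1}-\omega_h^k\|_{L^\infty}$ is Lipschitz on $[0,t]$, with constant $C2^kM(t)^2$. On the other hand, $d_k\lesssim2^{-ks}a$. Therefore
\begin{equation*}
d_k(t)^2\le d_k(t_0)^2+C2^kM(t)^2\int_{t_0}^td_k\le d_k(t_0)^2+C2^{k(1-s)}\delta M(t)^2 .
\end{equation*}
We take square roots and sum over $k\ge0$, which is possible because $s>1$ and $a(t_0)<+\infty$. As $\|\omega^0\|_{L^\infty}\lesssim\|u\|_{L^2}$, we obtain $\|\omega_h(t)\|_{L^\infty}\le C(t_0)+C\sqrt\delta\,M(t)$. Together with \eqref{eq:om3}, this gives
\begin{equation*}
M(t)\le C(t_0)+C\big(\delta+\sqrt\delta\big)M(t),
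\end{equation*}
where the last constant does not depend on $t_0$. Choosing $t_0$ close to $T$ shows that $M$ is bounded.
\end{proof}

\appendix

\section{Appendix: Auxiliary Inequalities}

\begin{lemma}\label{l:ODE}
If $\int_I|\mathsf a|\le\mathsf A$ and $\int_I|\mathsf b|\le\mathsf B$, then the entries of the propagator of $\dot\theta=\mathsf aq$, $\dot q=\mathsf b\theta$ between two times of the interval $I$ are at most $(1+\mathsf A+\mathsf B)e^{\mathsf{AB}}$.
\end{lemma}

\begin{proof}
Each term of the Picard series is a time-ordered integral in which $m$ factors $\mathsf a$ alternate with $m'$ factors $\mathsf b$, where $|m-m'|\le1$. It is bounded by $\mathsf A^m\mathsf B^{m'}/(m!\,m'!)$. For a given entry, the difference $m-m'$ is fixed, and we sum over $m$.
\end{proof}

\begin{lemma}\label{l:log}
If $\lambda\ge3$ and $\|\nabla h\|_{L^\infty}\le\lambda^2$, then $\|h\|_{X_s}\le C(s)\big(\|h\|_{L^\infty}(\log\lambda)^s+\lambda^{-1}\big)$.
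\end{lemma}

\begin{proof}
Let $r=|x-y|\le1/2$. If $r\ge\lambda^{-6}$, bound $|h(x)-h(y)|$ by $2\|h\|_{L^\infty}$. Otherwise, use $\lambda^2r|\log r|^s\le C(s)\lambda^2r^{1/2}\le C(s)\lambda^{-1}$.
\end{proof}

The following facts are classical, see \cite{BKM,MB} and Chapters 2 and 7 of \cite{BCD}.

\begin{prop}\label{p:classical}
Let $u\in H^3(\R^3)$ be divergence-free. Then, for $|x-y|\le1/2$ and $s>1$,
\begin{gather*}
|u(x)-u(y)|\lesssim\big(\|u\|_{L^2}+\|\omega\|_{L^\infty}\big)|x-y|\,\big|\log|x-y|\big|,\\
\|\nabla u_3\|_{L^\infty}\le C(s)\big(\|u\|_{L^2}+\|\omega_h\|_{X_s}\big).
\end{gather*}
Moreover, if $u\in C^0([0,T[\,;H^3)$ solves \eqref{eq:Euler} with $f\in L^1([0,T];H^3)$ and $\omega\in L^1([0,T];L^\infty)$, then $u$ is bounded in $H^3$ on $[0,T[$.
\end{prop}

The second inequality follows from $-\Delta u_3=\partial_1\omega_2-\partial_2\omega_1$ and from the bound $\|\Delta_jh\|_{L^\infty}\lesssim(1+j)^{-s}\|h\|_{X_s}$ on the Littlewood-Paley blocks of index $j\ge0$. The last assertion is the Beale-Kato-Majda theorem, in whose proof the force only adds the term $\|f\|_{H^3}$ to the differential inequality for $\|u\|_{H^3}$.

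{\small
\begin{thebibliography}{99}

\bibitem{AB1} L. Alp\"oge, T. Buckmaster: \textit{Blowup for the Boussinesq equations with smooth forcing}. Manuscript (2026).

\bibitem{AB2} L. Alp\"oge, T. Buckmaster: \textit{Blowup for the Euler equations with smooth forcing}. Manuscript (2026).

\bibitem{ABC1} L. Alp\"oge, T. Buckmaster, M. P. Coiculescu: \textit{Extending the C\'ordoba--Mart\'inez-Zoroa IPM blow-up to uniformly space-time smooth forcing}. arXiv:2609.16470.

\bibitem{ABC2} L. Alp\"oge, T. Buckmaster, M. P. Coiculescu: \textit{Finite-time singularity formation for the three-dimensional Euler equations}. arXiv:2611.26772.

\bibitem{Aydin} M. S. Ayd{\i}n: \textit{A BKM-type criterion for the Euler equations}. arXiv:2505.18304.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: \textit{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer (2011).

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda: \textit{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}. Comm. Math. Phys. 94 (1984), 61--66.

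\bibitem{Chae} D. Chae: \textit{Remarks on the blow-up criterion of the three-dimensional Euler equations}. Nonlinearity 18 (2005).

\bibitem{CCZ} H. Chen, X. Chen, T. Zhang: \textit{A regularity criterion for the 3D Navier-Stokes equations via one directional derivative of the velocity}. arXiv:2612.50247.

\bibitem{CFZ} H. Chen, D. Fang, T. Zhang: \textit{Critical regularity criteria for Navier-Stokes equations in terms of one directional derivative of the velocity}. Math. Methods Appl. Sci. 44 (2021), 5123--5132.

\bibitem{CH} J. Chen, T. Y. Hou: \textit{Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis}. arXiv:2210.07191.

\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa: \textit{Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force}. arXiv:2309.08495.

\bibitem{CC} A. D. D. Craik, W. O. Criminale: \textit{Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier-Stokes equations}. Proc. Roy. Soc. London A 406 (1986).

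\bibitem{Elgindi} T. M. Elgindi: \textit{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}. Ann. of Math. 194 (2021).

\bibitem{FV} S. Friedlander, M. M. Vishik: \textit{Instability criteria for the flow of an inviscid incompressible fluid}. Phys. Rev. Lett. 66 (1991).

\bibitem{KZ} I. Kukavica, M. Ziane: \textit{Navier-Stokes equations with regularity in one direction}. J. Math. Phys. 48 (2007).

\bibitem{Lain} A. La\'in-Sanclemente: \textit{Notes for a seminar on vortex layer cascades}. arXiv:2611.32419.

\bibitem{LS} S. Leibovich, K. Stewartson: \textit{A sufficient condition for the instability of columnar vortices}. J. Fluid Mech. 126 (1983).

\bibitem{LH} A. Lifschitz, E. Hameiri: \textit{Local stability conditions in fluid dynamics}. Phys. Fluids A 3 (1991).

\bibitem{MB} A. J. Majda, A. L. Bertozzi: \textit{Vorticity and Incompressible Flow}. Cambridge University Press (2002).

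\bibitem{OAI} OpenAI: \textit{Finite time blowup for the Euler equation}. Preprint (2026).

\bibitem{Orr} W. M'F. Orr: \textit{The stability or instability of the steady motions of a perfect liquid and of a viscous liquid}. Proc. Roy. Irish Acad. A 27 (1907).

\bibitem{Zheng} F. Zheng: \textit{Finite-time blowup of the Euler equation without forcing}. arXiv:2610.02509.

\end{thebibliography}
}

\end{document}
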